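\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bulk}{{\rm bulk}}
\newenvironment{pf}[1][Proof]{\noindent #1. \quad}{\hfill$\square$\par\medskip}

\begin{document}
\title{Bulk universality for the two-component generalized plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The two-component generalized plasma, with exponents 2 and 4 within the species and 2 between them, interpolates between the unitary and symplectic ensembles. Forrester and Sinclair computed its correlation functions, and their bulk limit, for constant weights on the circle. We prove that this limit is universal. The species may be placed in two different continuous external fields, on the line or on the circle, with no assumption of analyticity, convexity or connected support. All correlation functions converge at any point where the two equilibrium densities are continuous and positive, and also at regular points from which one species is expelled. In particular this covers the Gaussian model, whose kernel we give explicitly. The proof determines the limiting kernel up to a term of finite rank, and then removes that term by positivity.
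\end{abstract}

\section{Introduction}
\subsection{A plasma between $\beta=2$ and $\beta=4$}
The eigenvalues of a unitary or symplectic invariant random matrix repel one another with exponent $\beta=2$ or $\beta=4$. A mixture of the two behaviours is described by the probability density function (PDF)
\begin{equation}\label{pdf}
\frac{1}{n!\,m!\,\tau_{n,m}}\prod_{j=1}^n w_R(x_j)\prod_{\alpha=1}^m w_G(y_\alpha)
\prod_{j<k}(x_k-x_j)^2\prod_{\alpha<\gamma}(y_\gamma-y_\alpha)^4\prod_{j,\alpha}(x_j-y_\alpha)^2 .
\end{equation}
On the circle each difference $x-y$ is replaced by $2\sin((x-y)/2)$. As in \cite{FS}, the $x_j$ are called Roman and the $y_\alpha$ Greek, and $\rho_{(k_1,k_2)}$ is the correlation function of $k_1$ Roman and $k_2$ Greek particles. The exponents are not products of charges, whence the name generalized plasma. With Gaussian weights, (\ref{pdf}) is also the position law of a Bose--Fermi state of the Calogero model \cite{PWG}.

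For constant weights on the circle, Forrester and Jancovici \cite{FJ} found the free energy and the two-point functions. Forrester and Sinclair \cite{FS} then expressed every $\rho_{(k_1,k_2)}$ as a Pfaffian, for $n$ even, and computed its bulk limit. To state that limit, associate with three functions $D,S,I$ the blocks
\begin{gather*}
K_{RR}(x,y)=\begin{bmatrix}D(x,y)&S(x,y)\\-S(y,x)&I(x,y)\end{bmatrix},\qquad
K_{RG}(x,y)=\begin{bmatrix}D(x,y)&\partial_yD(x,y)\\-S(y,x)&-\partial_yS(y,x)\end{bmatrix},\\
K_{GG}(x,y)=\begin{bmatrix}D(x,y)&\partial_yD(x,y)\\ \partial_xD(x,y)&\partial_x\partial_yD(x,y)\end{bmatrix},
\end{gather*}
and put
\begin{equation}\label{pfaff}
\mathcal R[D,S,I]=\Pf\begin{bmatrix}K_{RR}(x_i,x_j)&K_{RG}(x_i,y_l)\\
-K_{RG}(x_j,y_k)^T&K_{GG}(y_k,y_l)\end{bmatrix}_{i,j\le k_1,\ k,l\le k_2}.
\end{equation}
For densities $\rho_R,\rho_G$ let $a=\pi\rho_R$ and $b=\pi(\rho_R+2\rho_G)$. In this notation the bulk correlations of \cite{FS} are $\mathcal R[D^\bulk,S^\bulk,I^\bulk]$ (see Section \ref{s:ex}), where
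\begin{equation}\label{bulk}
D^\bulk=\frac1{2\pi}\int_a^b\frac{\sin\xi(y-x)}{\xi}\,d\xi,\qquad
S^\bulk=\frac{\sin a(x-y)}{\pi(x-y)},\qquad I^\bulk=-2\partial_xS^\bulk .
\end{equation}

The Gaussian case was posed as a problem in \cite{FS}. Ma\~nas \cite[\S3.1]{Ma} has recently shown, by means of a bordered Pfaffian, that the finite system on the line is a Pfaffian point process. We know of no earlier scaling limit of the correlations for any weights other than the constant ones on the circle.

\subsection{Universality for one-component log-gases}
For a single species the bulk limit does not depend on the weight. At $\beta=2$ this was proved for real analytic fields in \cite{DKMVZ}, and under mild local assumptions by Levin and Lubinsky \cite{LL}. At $\beta=4$ it was proved by Deift and Gioev \cite{DG} for polynomial fields, and by Shcherbina \cite{Sh} for supports with several intervals. For general $\beta$ we refer to \cite{BEY,BH}.

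These results do not apply to (\ref{pdf}). There are now two external fields, and the candidate limit (\ref{bulk}) depends on the ratio $\rho_R/\rho_G$, which changes from point to point. Conditioning on one species does not help where both are present, as it leaves the other in a field with singularities on the microscopic scale.

\subsection{Aim and main result}
Our aim is to prove that (\ref{bulk}) is universal. Let $N=n+m\to\infty$ with $n/N\to\kappa\in(0,1)$. Let $\Sigma$ be a closed interval, possibly unbounded, or the circle. For $s\in\{R,G\}$ take
\[
w_s=h_se^{-NV_s}\ \text{ on }\Sigma,\qquad w_s=0\ \text{ elsewhere}.
\]
Here $V_s$ is continuous, with $V_s(x)/\log|x|\to\infty$ at any infinite end of $\Sigma$. The fixed function $h_s$ is positive almost everywhere, and $h_s(x)(1+x^2)^{-k}$ is integrable for some $k$.

Let $(\mu_R,\mu_G)$ be the pair of positive measures on $\Sigma$, of masses $\kappa$ and $1-\kappa$, which minimizes
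\begin{equation}\label{energy}
\mathcal E=\int(V_R-\Phi_R-\Phi_G)\,d\mu_R+\int(V_G-\Phi_R-2\Phi_G)\,d\mu_G,\qquad
\Phi_s(z)=\int\log|z-t|\,d\mu_s(t).
\end{equation}
As recalled in the Appendix, the $\mu_s$ have compact support, the $\Phi_s$ are continuous on $\C$, and there are constants $\ell_s$ such that
\begin{equation}\label{EL}
2\Phi_R+2\Phi_G\le V_R+\ell_R,\qquad 2\Phi_R+4\Phi_G\le V_G+\ell_G\qquad\text{on }\Sigma,
\end{equation}
with equality on $\supp\mu_R$ and $\supp\mu_G$ respectively.

Let $x_0$ be an interior point of $\Sigma$. We call species $s$ \emph{present} at $x_0$ if, near $x_0$, $\mu_s$ has a density lying between two positive constants, and if $\mu_s([x_0,x_0+t])/t$ and $\mu_s([x_0-t,x_0])/t$ have a common limit $\rho_s$ as $t\downarrow0$. A density which is continuous and positive at $x_0$ suffices. We call species $s$ \emph{absent} at $x_0$ if its inequality in (\ref{EL}) is strict there, and we then set $\rho_s=0$.

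\begin{theorem}\label{main}
Suppose that at $x_0$ one species is present and the other is present or absent, and that $h_R,h_G$ are continuous and positive at $x_0$. Then for all $k_1,k_2\ge0$,
\begin{multline*}
\lim_{N\to\infty}\frac1{N^{k_1+k_2}}\,\rho_{(k_1,k_2)}\Big(x_0+\frac{x_1}N,\dots,x_0+\frac{x_{k_1}}N;\,
x_0+\frac{y_1}N,\dots,x_0+\frac{y_{k_2}}N\Big)\\
=\mathcal R[D^\bulk,S^\bulk,I^\bulk],
\end{multline*}
uniformly on compact subsets of $\R^{k_1+k_2}$.
\end{theorem}

The bulk limit of \cite{FS} is the case $V_s=0$, $h_s=1$, $n$ even, on the circle. The theorem involves no averaging over $x_0$, and away from $x_0$ it asks nothing of the equilibrium measures.

Section \ref{s:fin} is preparatory and overlaps with \cite{Ma}. Section \ref{s:bd} bounds the kernel on the microscopic scale. Section \ref{s:lim} identifies its limit points from their reproducing property, a strategy due at $\beta=2$ to Lubinsky \cite{Lu,LL}. Since our bilinear form is alternating, it offers no extremal principle from which to obtain the bounds, and the reproducing property fixes the limit only up to a term of finite rank. We overcome both difficulties by using the positivity of (\ref{pdf}). Section \ref{s:scope} gives examples. We work on the line until Section \ref{s:circ}.

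\section{Correlations for the finite system}\label{s:fin}
\subsection{Pfaffian form and reproducing property}
Let $M=n+2m$, let $\cP_k$ be the polynomials of degree less than $k$, and let $W(f_1,f_2)=f_1f_2'-f_1'f_2$. Write $\E_{n,m}$, or just $\E$, for the average with respect to (\ref{pdf}), and set
\[
P(z)=\prod_j(z-x_j),\qquad Q(z)=\prod_\alpha(z-y_\alpha),\qquad \Psi=PQ^2 .
\]
A partition function $\tau$ with a negative index is zero.

\begin{proposition}\label{p:fin}
We have $\rho_{(k_1,k_2)}=\prod_iw_R(x_i)\prod_kw_G(y_k)\,\mathcal R[D,S,I]$, where
\begin{equation}\label{heine}
\begin{aligned}
D(z,\zeta)&=(\zeta-z)\,\frac{\tau_{n,m-1}}{\tau_{n,m}}\,\E_{n,m-1}[\Psi(z)\Psi(\zeta)],\\
S(z,\zeta)&=\frac{\tau_{n-1,m}}{\tau_{n,m}}\,\E_{n-1,m}[\Psi(z)P(\zeta)],\\
I(z,\zeta)&=(z-\zeta)\,\frac{\tau_{n-2,m+1}}{\tau_{n,m}}\,\E_{n-2,m+1}[P(z)P(\zeta)].
\end{aligned}
\end{equation}
Among polynomials of these degrees, $D,S,I$ are characterized by the identities, for $f\in\cP_M$ and $g\in\cP_n$,
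\begin{align}
\int W(D(\cdot,z),f)\,w_G+\int S(z,\cdot)f\,w_R&=f(z),&\int D(\cdot,z)g\,w_R&=0,\label{rep1}\\
\int W(S(\cdot,z),f)\,w_G-\int I(\cdot,z)f\,w_R&=0,&\int S(\cdot,z)g\,w_R&=g(z).\label{rep2}
\end{align}
\end{proposition}

\begin{pf}
We use exterior algebra, as in \cite{Si}. On the $2N$-dimensional space $\cP_M\oplus\cP_n$, let $\psi_z,\psi'_z,\chi_z$ be the functionals which send $(f,g)$ to $f(z),f'(z),g(z)$, and consider the alternating form
\[
\omega=\int\psi_x\wedge\chi_x\,w_R(x)\,dx+\int\psi_y\wedge\psi_y'\,w_G(y)\,dy .
\]
A product of $2N$ functionals $\psi,\chi$ vanishes unless exactly $n$ of them are $\chi$'s, and then it is a product of two Vandermonde determinants times a fixed volume form. By confluence, $\bigwedge_j(\psi_{x_j}\wedge\chi_{x_j})\wedge\bigwedge_\alpha(\psi_{y_\alpha}\wedge\psi'_{y_\alpha})$ is the product of differences in (\ref{pdf}) times $(-1)^{n(n-1)/2}\,{\rm vol}$. Thus $\omega^N/N!=(-1)^{n(n-1)/2}\tau_{n,m}\,{\rm vol}$, and $\omega$ is nondegenerate.

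For a $2k$-form $\vartheta$ define $\langle\vartheta\rangle$ by $\vartheta\wedge\omega^{N-k}/(N-k)!=\langle\vartheta\rangle\,\omega^N/N!$. Then $\rho_{(k_1,k_2)}$ is the product of the weights and $\langle\bigwedge_i(\psi_{x_i}\wedge\chi_{x_i})\wedge\bigwedge_k(\psi_{y_k}\wedge\psi'_{y_k})\rangle$. The same Vandermonde evaluation shows that the three expressions (\ref{heine}) are $\langle\psi_z\wedge\psi_\zeta\rangle$, $\langle\psi_z\wedge\chi_\zeta\rangle$ and $\langle\chi_z\wedge\chi_\zeta\rangle$.

In a symplectic basis one checks that $\langle l_1\wedge\dots\wedge l_{2k}\rangle=\Pf[\langle l_i\wedge l_j\rangle]$, which gives the Pfaffian formula. One also checks that the vector $v_l$ defined by $l'(v_l)=\langle l'\wedge l\rangle$ is the unique solution of $\omega(v_l,\cdot)=l$. As $v_{\psi_z}=(D(\cdot,z),-S(z,\cdot))$ and $v_{\chi_z}=(S(\cdot,z),I(\cdot,z))$, this gives (\ref{rep1}) and (\ref{rep2}).
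\end{pf}

The correlations are unchanged if $\psi_z,\chi_z$ are multiplied by nonvanishing smooth functions $c_1(z),c_2(z)$ while $w_R,w_G$ are divided by $c_1c_2,c_1^2$. We call this a change of gauge.

We regard $u(z)=(\tau_{n,m-1}/\tau_{n,m})^{1/2}\Psi(z)$ as a polynomial with values in the $L^2$ space of $\E_{n,m-1}$. Then
\begin{equation}\label{gram}
D(z,\zeta)=(\zeta-z)\,\big(u(z),u(\bar\zeta)\big),\qquad \rho_{(0,1)}(y)=\|u(y)\|^2w_G(y).
\end{equation}
With $\Psi_\alpha(z)=\Psi(z)/(z-y_\alpha)^2$, singling out one Greek particle in (\ref{pdf}) gives, for nonnegative or integrable $H$,
\begin{equation}\label{camp}
\E\sum_\alpha H(y_\alpha,\Psi_\alpha)=\frac{\tau_{n,m-1}}{\tau_{n,m}}\int\E_{n,m-1}\big[\Psi(y)^2H(y,\Psi)\big]\,w_G(y)\,dy .
\end{equation}

\subsection{The Gaussian and circular cases}\label{s:ex}
Let $\phi_j$ be the orthonormal Hermite functions, $c_j=\sqrt{2j}$ and $\gamma_k=\prod_{i=1}^kc_{n+2i}/c_{n+2i-1}$.

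\begin{proposition}
For $w_R=w_G=e^{-x^2}$ and all $n,m$ we have $\rho_{(k_1,k_2)}=\mathcal R[D,S,I]$ with
\begin{align*}
D(x,y)&=\sum_{0\le l\le k<m}\frac{\gamma_k}{\gamma_l\,c_{n+2k+1}}
\big(\phi_{n+2l}(x)\phi_{n+2k+1}(y)-\phi_{n+2k+1}(x)\phi_{n+2l}(y)\big),\\
S(x,y)&=\sum_{j=0}^{n-1}\phi_j(x)\phi_j(y)+c_n\phi_{n-1}(y)\sum_{k=0}^{m-1}\frac{\gamma_k}{c_{n+2k+1}}\phi_{n+2k+1}(x),\\
I(x,y)&=\sum_{j=1}^{n-1}c_j\big(\phi_j(x)\phi_{j-1}(y)-\phi_{j-1}(x)\phi_j(y)\big).
\end{align*}
\end{proposition}

\begin{pf}
Choose the gauge in which both weights equal 1, and expand $\psi_x=\sum_{j<M}\phi_j(x)\mathbf a_j$ and $\chi_x=\sum_{j<n}\phi_j(x)\mathbf b_j$. Since $2\phi_j'=c_j\phi_{j-1}-c_{j+1}\phi_{j+1}$,
\[
\omega=\sum_{j<n}\mathbf a_j\wedge\mathbf b_j+\sum_{j=1}^{M-1}c_j\mathbf a_{j-1}\wedge\mathbf a_j
=\sum_{j<n}\mathbf a_j\wedge\mathbf b'_j+\sum_{k<m}\mathbf a'_k\wedge\mathbf a_{n+2k+1},
\]
where $\mathbf b_j'=\mathbf b_j+c_{j+1}\mathbf a_{j+1}$, $\mathbf a_k'=c_{n+2k+1}\mathbf a_{n+2k}-c_{n+2k+2}\mathbf a_{n+2k+2}$ and $\mathbf a_M=0$. In the new basis the displayed pairs have bracket 1 and all other pairs have bracket 0. It remains to substitute $\mathbf b_j=\mathbf b_j'-c_{j+1}\mathbf a_{j+1}$ and the telescoping sum $\gamma_l\mathbf a_{n+2l}=\sum_{k\ge l}\gamma_k\mathbf a_k'/c_{n+2k+1}$.
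\end{pf}

On the circle Proposition \ref{p:fin} holds with $\cP_k$ spanned by the $e^{ijx}$ with $|j|<k/2$ and $j\in\mathbb Z+(k-1)/2$. For $w_R=w_G=1$, the identities (\ref{rep1}) and (\ref{rep2}) are solved by
\[
D=\frac1{2\pi}\sum_{n/2<j<M/2}\frac{\sin j(y-x)}j,\qquad S=\frac1{2\pi}\sum_{|j|<n/2}e^{ij(x-y)},\qquad I=-2\partial_xS,
\]
with $j\in\mathbb Z+(n-1)/2$. After scaling these are Riemann sums for (\ref{bulk}). Hence (\ref{bulk}) does give the bulk correlations of \cite{FS}.

\section{Bounds on the kernel}\label{s:bd}
\subsection{Microscopic variables}
Multiplying a weight by a constant does not alter (\ref{pdf}), so we may take $x_0=0$, $\ell_s=0$ and $h_s(0)=1$. Fix $\delta\in(0,1)$ such that on $[-2\delta,2\delta]\subset\Sigma$ the $h_s$ and the density of each present species lie between positive constants, and the inequality of an absent species is strict. The letters $c,C$ denote positive constants independent of $N$, and $N$ is large.

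From now on all positions are multiplied by $N$. We keep the names $w_s,D,S,I,u$ for the objects belonging to the weights $w_s(t/N)$. Put
\[
\varphi_s(z)=N\Phi_s(z/N),\qquad\varphi_\psi=\varphi_R+2\varphi_G,\qquad\varphi_\chi=\varphi_R .
\]
By (\ref{EL}),
\begin{equation}\label{wt}
w_R(t)\le h_R(t/N)e^{-\varphi_\psi(t)-\varphi_\chi(t)},\qquad w_G(t)\le h_G(t/N)e^{-2\varphi_\psi(t)} .
\end{equation}
For $|t|\le2\delta N$ there is equality for a present species, and an extra factor $e^{-cN}$ for an absent one. A star denotes size relative to these potentials. Thus $|f|_*=|f|e^{-\varphi_\psi}$ for $f\in\cP_M$, $\|u\|_*=\|u\|e^{-\varphi_\psi}$ and $|S(z,\zeta)|_*=|S(z,\zeta)|e^{-\varphi_\psi(z)-\varphi_\chi(\zeta)}$. For $D$ we use $\varphi_\psi$ in both variables, and for $I$ we use $\varphi_\chi$ in both. Finally let
\[
\Omega_d=\{z:\ |\re z|\le dN,\ |\im z|\le1\}.
\]

Below, $\varphi$ denotes a fixed combination of $\varphi_R,\varphi_G$ with nonnegative coefficients, and $\mu,\rho$ denote the same combination of the $\mu_s$ and of the $\rho_s$.

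\begin{lemma}\label{l:loc}
(i) For real $|x|\le\delta N$ there is a real $\lambda(x)$, linear in $\varphi$, with $|\varphi(x+z)-\varphi(x)-\lambda(x)\re z|\le C$ for $|z|\le3$. With $\lambda=\lambda(0)$, we have $\varphi(z)-\varphi(0)-\lambda\re z\to\pi\rho|\im z|$ locally uniformly on $\C$.

\noindent
(ii) Let $F$ be entire with values in a Hilbert space, $F_*=\|F\|e^{-\varphi}$ and $Y=\max_{|z|\le2\delta N}F_*$. For each $A>0$ there is a $C$ such that, for real $|x|\le\delta N$ and $|z-x|\le2$,
\[
F_*(z)^2\le C\int_{-2\delta N}^{2\delta N}\frac{F_*(t)^2}{1+(t-x)^2}\,dt+Ce^{-AN}Y^2 .
\]
(iii) If $Y\le e^{o(N)}$ and $F_*(t)\le C_0(1+|t|)$ on $[-dN,dN]$ for some fixed $d>0$, then $F_*(z)\le2C_0(1+|z|)+o(1)$ locally uniformly on $\C$.
\end{lemma}

\begin{pf}
Let $\nu(J)=N\mu((x+J)/N)$ and $\lambda(x)=-\int_{|t|>1}t^{-1}d\nu(t)$. The difference in (i) is
\[
\int\Big(\log|1-z/t|+\mathbf 1_{|t|>1}\frac{\re z}t\Big)\,d\nu(t).
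\]
The range $|t|>\delta N$ contributes $O(1/N)$. On the remaining range $\nu$ has a bounded density, which for $x=0$ tends weak-$*$ to $\rho$. The integrand depends continuously on $z$ in $L^1(dt)$, and its Lebesgue integral is $\pi|\im z|$. This proves (i).

For $0<r\le\delta$ put $e(z)=|\exp(-(z-x)^2/N+2ir(z-x))|$, and consider the half disc $|z-x|\le rN$, $\im z\ge0$. We have $e\le1$ on its diameter and $e\le e^{-r^2N}$ on its arc. Since $\varphi$ is harmonic off the real line, $\log F_*$ is subharmonic inside.

For (ii) take $r=\delta$. The subharmonic function $F_*^2\,e(\cdot)^{A/\delta^2}$ is at most $e^{-AN}Y^2$ plus the half plane Poisson integral of $F_*^2$ over the diameter. Integrate this over $|z-x|\le3$, $\im z>0$. There $e\ge c$, and the Poisson kernel has area integral at most $C/(1+(t-x)^2)$. The lower half plane is treated likewise. By (i) and the subharmonicity of $\|F(z)e^{-\lambda(x)z}\|^2$, the area integral of $F_*^2$ over $|z-x|\le3$ controls its maximum on $|z-x|\le2$.

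For (iii) take $x=0$ and $r\le d$, and apply the maximum principle to $F_*(z)e(z)/|z+i|$. On compact sets this gives $F_*(z)\le\sqrt2\,C_0(1+|z|)e^{2r|\im z|}+o(1)$, and $r$ is arbitrarily small.
\end{pf}

Multiplying $f_1$ and $f_2$ by $e^{-\lambda z}$ multiplies their Wronskian by $e^{-2\lambda z}$. So (i) and Cauchy's estimate give, for real $|x|\le\delta N$,
\begin{equation}\label{wr}
|W(f_1,f_2)(x)|\,e^{-2\varphi_\psi(x)}\le C\max_{|z-x|\le1}|f_1|_*\,\max_{|z-x|\le1}|f_2|_* .
\end{equation}
As the $\Phi_s$ are uniformly continuous, this holds for all real $x$ if $C$ is replaced by $e^{o(N)}$.

Two further facts are proved in the Appendix. The first is a crude global bound.

\begin{lemma}\label{l:crude}
Uniformly on $\C$, both $\|u(z)\|_*$ and $e^{-\varphi_\psi(z)-\varphi_\chi(z)}(\tau_{n-1,m}/\tau_{n,m})\E_{n-1,m}|P(z)Q(z)|^2$ are at most $(2+|z|/N)^{o(N)}$. Uniformly on $\C^2$, each of $|D|_*$, $|S|_*$, $|I|_*$ is at most $(2+|z|/N)^{o(N)}(2+|\zeta|/N)^{o(N)}$.
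\end{lemma}

The second supplies polynomials which are concentrated near the origin.

\begin{lemma}\label{l:test}
Suppose $\rho>0$. Let $0<d\le\delta/3$, and let $\sigma<\pi\rho$ be close enough to $\pi\rho$. There are real polynomials $p$ of degree at most $(\mu(\R)-c)N$, with simple real zeros $\dots<t_{-1}<0<t_0<t_1<\cdots$, such that:
\begin{enumerate}
\item[(a)] In $[-\delta N,\delta N]$ the zeros are at least $c$ apart, and every point is within $C$ of one. The ratio $|p(z)|e^{-\varphi(z)}/\dist(z,\{t_j\})$ is at most $C$ on $\Omega_{3d}$ and at least $c$ on $\Omega_d$.
\item[(b)] $|p(z)|e^{-\varphi(z)}$ is at most $e^{o(N)}$ on $\C$, and at most $(2+|z|/N)^{-cN}$ if $|\re z|\ge3dN/2$.
\item[(c)] $t_j\to s_j:=(j+\frac12)\pi/\sigma$, and $p(z)e^{-\varphi(0)-\lambda z}\to\cos\sigma z$ locally uniformly.
\end{enumerate}
\end{lemma}

Every test polynomial which we insert in (\ref{rep1}) or (\ref{rep2}) will inherit the decay in (b). By (\ref{wt}), (\ref{wr}) and Lemma \ref{l:crude}, the range $|t|\ge2dN$ then contributes $o(1)$ to the normalized integrals. We use this without further comment.

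\subsection{The Greek density}
The next proof moves one particle off the real line. The use of (\ref{camp}) together with subharmonicity is adapted from Ameur's work on planar gases \cite{Am}.

\begin{proposition}\label{p:weg}
Let the Greek species be present, and let $\mathcal N_j$ be the number of Greek particles in $[j,j+1]$. Then $\E\mathcal N_j^2\le C$ for $|j|\le\delta N/2$, and $\|u\|_*\le C$ on $\Omega_{\delta/2}$. Consequently $|D(z,\zeta)|_*\le C|z-\zeta|$ on $\Omega_{\delta/2}^2$.
\end{proposition}

\begin{pf}
Let $e_j=\E\mathcal N_j=\int_j^{j+1}\|u\|^2w_G$, so that $\sum e_j\le N$. Lemmas \ref{l:loc}(ii) and \ref{l:crude} give, for $|j|\le\delta N$,
\begin{equation}\label{w1}
\max_{|z-j|\le2}\|u(z)\|_*^2\le C\Big(1+\max_{|k-j|\le\sqrt N}e_k\Big).
\end{equation}
All zeros of $\Psi_\alpha$ are real, so each contributes a factor at least 1 to $|\Psi_\alpha(y_\alpha+i)/\Psi_\alpha(y_\alpha)|^2$. Each other Greek particle within distance 1 of $y_\alpha$ contributes at least 4. By (\ref{camp}) and Lemma \ref{l:loc}(i),
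\begin{equation}\label{w2}
e_j^2\le\E\mathcal N_j^2\le\E\big[\mathcal N_j4^{\mathcal N_j-1}\big]\le\int_j^{j+1}\|u(y+i)\|^2w_G(y)\,dy\le C\max_{|z-j|\le2}\|u(z)\|_*^2 .
\end{equation}
Thus $s(L)=1+\max_{|j|\le L}e_j$ satisfies $s(L)\le C\,s(L+\sqrt N)^{1/2}$ for $L\le\delta N$. Since $s\le N+1$, iterating $\lceil\log N\rceil$ times gives $s(3\delta N/4)\le C$. The assertions follow from (\ref{w1}), (\ref{w2}) and (\ref{gram}).
\end{pf}

\subsection{The remaining entries}
\begin{proposition}\label{p:SI}
Let both species be present. Then $|S(z,\zeta)|_*$ and $|I(z,\zeta)|_*$ are at most $C(1+|z-\zeta|)$ on $\Omega_{\delta/18}^2$.
\end{proposition}

\begin{pf}
Let $d=\delta/6$, and fix $z\in\Omega_d$ and a real $|x|\le dN$. Take $p$ from Lemma \ref{l:test} with $\varphi=\varphi_G$, and let $q$ be $p$ divided by the linear factors of the three zeros nearest to $x$. Then $|q(t)|e^{-\varphi_G(t)}$ is at most $C(1+|t-x|)^{-3}$ on $\Omega_{3d}$, and at least $c$ at the points of $\Omega_d$ with real part $x$. Also $q$ satisfies (b). Put
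\[
g=e^{-\varphi_\psi(z)}S(z,\cdot),\qquad f(t)=\overline{g(\bar t)}\,q(t)^2,\qquad X=\max_{\Omega_{3d}}|gq|\,e^{-\varphi_R-\varphi_G}.
\]
As $\deg g<n$ and $\deg q<m$, we have $f\in\cP_M$. Moreover $|f(t)|_*\le CX(1+|t-x|)^{-3}$ on $\Omega_{3d}$. With this $f$ the second integral in (\ref{rep1}) has a positive integrand. Using Lemma \ref{l:loc}(ii) for $F=gq$, then (\ref{rep1}), then (\ref{wr}) and Proposition \ref{p:weg}, we find
\begin{align*}
cX^2-o(1)\le\int|g|^2q^2w_R&=e^{-\varphi_\psi(z)}\Big(f(z)-\int W(D(\cdot,z),f)\,w_G\Big)\\
&\le CX\Big(1+\int\frac{1+|t-z|}{(1+|t-x|)^3}\,dt\Big)+o(1).
\end{align*}
Hence $X\le C(1+|z-x|)$. The lower bound on $q$ now gives the estimate for $S$ on $\Omega_d^2$.

Repeat the argument with $d=\delta/18$ and $g=e^{-\varphi_\chi(z)}I(\cdot,z)$. The first identity in (\ref{rep2}) gives $\int|g|^2q^2w_R=e^{-\varphi_\chi(z)}\int W(S(\cdot,z),f)w_G$, and the estimate just proved for $S$ takes the place of that for $D$.
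\end{pf}

\section{Bulk scaling limit}\label{s:lim}
Change gauge by the factors $e^{-\varphi_\psi(0)-\lambda_\psi z}$ and $e^{-\varphi_\chi(0)-\lambda_\chi z}$, where $\lambda_\psi,\lambda_\chi$ come from Lemma \ref{l:loc}(i), and mark the new objects by a tilde. In particular $\tilde\Psi$ and $\tilde\Psi_\alpha$ carry the first factor. The weight $\tilde w_s$ of a present species tends to 1 locally uniformly.

The weight of an absent species is $O(e^{-cN})$, so by Lemma \ref{l:crude} every correlation function which involves it tends to zero. The corresponding bulk Pfaffian also vanishes: for $a=0$ it has a zero row, and for $a=b$ it has a zero principal submatrix of more than half its size. We therefore need only consider correlations of present species. In the next three subsections the Greek species is present, so $0\le a<b$.

\subsection{The limit up to a term of finite rank}
By Proposition \ref{p:weg} and Lemma \ref{l:loc}(iii), applied to $u$, the $\tilde D$ form a normal family on $\C^2$. If $a>0$, Proposition \ref{p:SI} shows that $\tilde S$ and $\tilde I$ form normal families on $\{|\im z|<1\}^2$. Pass to any subsequence along which they converge, and call the limits $D_\infty,S_\infty,I_\infty$. If $a=0$ set $S_\infty=I_\infty=0$. All three limits are $O(1+|z-\zeta|)$ in the product of strips. By (\ref{gram}) and Proposition \ref{p:weg}, the function
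\[
\Gamma(z,\zeta)=D_\infty(z,\zeta)/(\zeta-z)
\]
is bounded on $\R^2$, and $\Gamma(z,\bar\zeta)$ is a positive semidefinite kernel on $\C$. Derivatives of the kernels converge too, so it suffices to show that the limits are (\ref{bulk}).

\begin{proposition}\label{p:rank}
Let $\Xi=\{\pm a,\pm b\}$. There are constants $A_{\xi\eta},B_{\xi\eta}$ such that
\begin{equation}\label{E}
D_\infty(x,y)-D^\bulk(x,y)=\sum_{\xi,\eta\in\Xi}\big(A_{\xi\eta}+B_{\xi\eta}(y-x)\big)e^{i\xi x+i\eta y}.
\end{equation}
If $B=0$ then, with $\hat\chi(\xi)=-2i\xi\,\mathbf 1_{|\xi|=a}$,
\begin{equation}\label{ES}
S_\infty-S^\bulk=\sum A_{\xi\eta}\hat\chi(\eta)e^{i\xi x+i\eta y},\qquad
I_\infty-I^\bulk=\sum A_{\xi\eta}\hat\chi(\xi)\hat\chi(\eta)e^{i\xi x+i\eta y}.
\end{equation}
\end{proposition}

\begin{pf}
By the spectrum of a tempered distribution we mean the support of its Fourier transform. Fix a real $y$. Lemma \ref{l:loc}(i),(iii) and the Paley--Wiener--Schwartz theorem show that $D_\infty(\cdot,y)$ has spectrum in $[-b,b]$, and that $S_\infty(y,\cdot)$ and $I_\infty(\cdot,y)$ have spectrum in $[-a,a]$.

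Take $p$ from Lemma \ref{l:test} with $\varphi=\varphi_\psi$ and $d=\delta/54$. For $j\ne0,1,2$ insert $p(t)/\prod_{k\in\{0,1,2,j\}}(t-t_k)$ in the first identity of (\ref{rep1}). On $|t|\le2dN$ the normalized integrands are $O((1+|t|)^{-3})$. If the Roman species is absent, the integral with weight $w_R$ is exponentially small. Dominated convergence gives
\begin{equation}\label{replim}
\int\big(W(D_\infty(\cdot,y),f)+S_\infty(y,\cdot)f\big)\,dt=f(y)
\end{equation}
for $f=f_j:=\cos\sigma t/\prod_{k\in\{0,1,2,j\}}(t-s_k)$.

Now let $f$ be any Schwartz function with spectrum in $(-\sigma,\sigma)$. The cardinal series of $f(t)(t-s_0)(t-s_1)(t-s_2)$ at the nodes $s_j$ expresses $f$ as a series in the $f_j$ with rapidly decreasing coefficients. The $f_j$ and $f_j'$ are $O((1+|t|)^{-3})$ uniformly in $j$, so (\ref{replim}) holds for $f$. Here $\sigma$ may be arbitrarily close to $b$. When $a>0$ the same argument applies to the first identity of (\ref{rep2}) and, with $\varphi=\varphi_\chi$, to the second identity of (\ref{rep1}). After integration by parts we conclude that, as distributions in $t$,
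\begin{align}
S_\infty(y,t)-2\partial_tD_\infty(t,y)-\delta_y(t)\quad&\text{has no spectrum in }(-b,b),\label{sp1}\\
I_\infty(t,y)+2\partial_tS_\infty(t,y)\quad&\text{has no spectrum in }(-b,b),\label{sp2}\\
D_\infty(t,y)\quad&\text{has no spectrum in }(-a,a).\label{sp3}
\end{align}

The functions (\ref{bulk}) have all these spectral properties. Put $E=D_\infty-D^\bulk$. By (\ref{sp1}), $E(\cdot,y)$ has no spectrum in $a<|\xi|<b$, so by (\ref{sp3}) its spectrum lies in $\Xi$. Having at most linear growth, it is a combination of the $e^{i\xi x}$ and $xe^{i\xi x}$, $\xi\in\Xi$. By antisymmetry the same holds in $y$. Thus $E=\sum p_{\xi\eta}(x,y)e^{i\xi x+i\eta y}$, where $p_{\xi\eta}$ has degree at most one in each variable.

Since $\Gamma$ is bounded, the exponential polynomial $s\mapsto E(x+s,y+s)$ is bounded on $\R$, and so contains no positive power of $s$. By linear independence of the exponentials in $(x,y)$, each $p_{\xi\eta}(x+s,y+s)$ is independent of $s$. This is (\ref{E}). Finally $[-a,a]\subset(-b,b)$, so (\ref{sp1}) determines $S_\infty$ from $D_\infty$, and (\ref{sp2}) determines $I_\infty$ from $S_\infty$. This gives (\ref{ES}).
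\end{pf}

\subsection{Absence of long range order}
By (\ref{E}), for real $x,y$,
\begin{equation}\label{odlro}
\Gamma(x,y)=\sum B_{\xi\eta}e^{i\xi x+i\eta y}+O\Big(\frac1{1+|x-y|}\Big).
\end{equation}
In the quantum picture $\Gamma$ is the one-body density matrix of the Greek particles, and $B\ne0$ would mean Bose condensation. For a positive fraction of the $\alpha$, the function $\tilde\Psi_\alpha$ would then have the same amplitude far to the left as far to the right. The proof shows that the factors $(t-y_\alpha)^{-2}$ make this impossible.

\begin{proposition}
We have $B=0$.
\end{proposition}

\begin{pf}
Fix $\xi,\eta\in\Xi$ and a large $L$. For $|x|\le L/2$ define the functionals
\[
\Lambda^x_\pm f=\frac1{\sqrt L}\int_{\pm L}^{\pm L+\sqrt L}\Big(\frac{t-x}{\pm L-x}\Big)^2f(t)e^{-i\xi t}\,dt .
\]
Let $\alpha$ run over the Greek particles in $[-L/2,L/2]$, and put $U_\alpha^\pm=\Lambda_\pm^{y_\alpha}\tilde\Psi_\alpha/\tilde\Psi_\alpha(y_\alpha)$. The squared factor in the integral is $1+O(L^{-1/2})$. Hence (\ref{camp}) and (\ref{odlro}) give, for any signs $e,e'$,
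\begin{align*}
\lim_N\E\sum_\alpha U^e_\alpha\overline{U^{e'}_\alpha}&=\int_{-L/2}^{L/2}\big(\Lambda^x_e\otimes\overline{\Lambda^x_{e'}}\big)\Gamma\,dx=L\,(B_{\xi,-\xi}+o(1)),\\
\lim_N\E\sum_\alpha U^+_\alpha e^{-i\eta y_\alpha}&=\int_{-L/2}^{L/2}e^{-i\eta x}\Lambda^x_+\Gamma(\cdot,x)\,dx=L\,(B_{\xi\eta}+o(1)),
\end{align*}
where $o(1)$ refers to $L\to\infty$. In particular
\begin{equation}\label{UU}
\lim_N\E\sum|U^+_\alpha|^2=O(L),\qquad\lim_N\E\sum|U_\alpha^+-U_\alpha^-|^2=o(L).
\end{equation}

Fix $\varepsilon\in(0,1/2)$, and call $\alpha$ balanced if $|U^+_\alpha-U^-_\alpha|<\varepsilon|U_\alpha^+|$. Since $(t-y_\alpha)^2\tilde\Psi_\alpha(t)=\tilde\Psi(t)$ does not depend on $\alpha$, for balanced $\alpha$ we have
\[
\frac{U_\alpha^-}{U_\alpha^+}=Z\,\Big(\frac{L-y_\alpha}{L+y_\alpha}\Big)^2
\]
with $Z$ independent of $\alpha$. The logarithm of the modulus lies in $[-2\varepsilon,2\varepsilon]$, while its derivative in $y_\alpha$ is at most $-4/L$. So the balanced particles all lie in one random interval of length $\varepsilon L$.

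Cover $[-L/2,L/2]$ by $O(1/\varepsilon)$ fixed consecutive intervals $J$ of length $\varepsilon L\ge1$, and let $\mathcal N(J)$ count the Greek particles in $J$. By Proposition \ref{p:weg} the expected number of balanced particles is at most
\[
2\,\E\max_J\mathcal N(J)\le2\Big(\sum_J\E\,\mathcal N(J)^2\Big)^{1/2}\le C\varepsilon^{1/2}L .
\]
Apply the Cauchy--Schwarz inequality and (\ref{UU}) separately to the balanced particles and to the rest, whose expected number is $O(L)$. This gives
\[
\limsup_N\E\sum|U_\alpha^+|\le C\varepsilon^{1/4}L+\varepsilon^{-1}o(L).
\]
Thus $|B_{\xi\eta}|\le C\varepsilon^{1/4}$ for every $\varepsilon$.
\end{pf}

\subsection{Removal of the bounded terms}
Since $D_\infty$ is antisymmetric and real on $\R^2$, we have $A_{\eta\xi}=-A_{\xi\eta}$ and $A_{-\xi,-\eta}=\overline{A_{\xi\eta}}$.

\begin{proposition}
We have $A=0$.
\end{proposition}

\begin{pf}
We first use the positivity of two variances. Let $X_a$ be the number of Roman particles in $[0,L]$, and let $X_b$ be $X_a$ plus twice the number of Greek particles there. If $a=0$, count Greek particles only, consider only $X_b$, and omit $\chi$ below. For $k\in\{a,b\}$ the density of $X_k$ corresponds to the 2-form $\psi_x\wedge\theta_x$, with $\theta=\chi$ for $k=a$ and $\theta=\chi+2\psi'$ for $k=b$. Writing brackets for their limits, Proposition \ref{p:fin} gives
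\begin{equation}\label{var}
0\le\lim_N{\rm Var}\,X_k=O(L)+\int_0^L\!\!\int_0^L\big(\langle\psi_x\wedge\theta_y\rangle\langle\theta_x\wedge\psi_y\rangle-\langle\psi_x\wedge\psi_y\rangle\langle\theta_x\wedge\theta_y\rangle\big)\,dx\,dy .
\end{equation}
By (\ref{E}) and (\ref{ES}), each bracket is its bulk value plus the sum $\sum A_{\xi\eta}e^{i\xi x+i\eta y}$, in which each $\theta$ inserts a factor $\hat\theta$ at its own frequency. Here $\hat\theta(\xi)=-2i\xi\,\mathbf 1_{|\xi|=a}$ for $k=a$, and $\hat\theta(\xi)=2i\xi\,\mathbf 1_{|\xi|=b}$ for $k=b$.

The bulk values tend to zero as $|x-y|\to\infty$, so they contribute $o(L^2)$ to (\ref{var}). The one exception is $D^\bulk$ for $a=0$, which approaches $\frac14{\rm sgn}(y-x)$. It is multiplied by decaying terms and by exponentials with $\xi\ne0$, so it too contributes $o(L^2)$. Dividing by $L^2$ and letting $L\to\infty$, we obtain
\[
0\le\sum_{\xi,\eta}|A_{\xi\eta}|^2\big(\hat\theta(-\xi)-\hat\theta(\xi)\big)\hat\theta(\eta)
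=8\sum_{\xi,\eta=\pm k}\xi\eta\,|A_{\xi\eta}|^2=-16k^2|A_{k,-k}|^2 .
\]
Hence $A_{a,-a}=A_{b,-b}=0$.

Next we use the positivity of $\Gamma$. From (\ref{bulk}), $D^\bulk(iL,-iL)=O(e^{2bL}/L)$, and $D^\bulk(iL,y)=O(e^{bL}/L)$ for $0\le y\le L$. As $A_{-b,b}=0$, the sum in (\ref{E}) is $O(e^{(a+b)L})$ at $(iL,-iL)$. Therefore $\Gamma(iL,-iL)=O(e^{2bL}/L^2)$. For $\eta\in\Xi$ let $\Lambda f=L^{-1}\int_0^L(y-iL)e^{-i\eta y}f(y)\,dy$. By (\ref{E}) and (\ref{odlro}) with $B=0$,
\[
\Lambda\Gamma(iL,\cdot)=e^{bL}(A_{-b,\eta}+o(1)),\qquad(\Lambda\otimes\bar\Lambda)\Gamma=O(L\log L).
\]
The Cauchy--Schwarz inequality for the kernel $\Gamma(z,\bar\zeta)$ gives $|A_{-b,\eta}+o(1)|^2=O(L^{-1}\log L)$. So $A_{-b,\eta}=0$ for all $\eta$, and the symmetries of $A$ account for the remaining entries.
\end{pf}

Every subsequential limit is therefore (\ref{bulk}). This proves Theorem \ref{main} on the line when the Greek species is present.

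\subsection{Points from which the Greek species is absent}
Now $a=b>0$, and the bulk Pfaffian with $k_2=0$ equals $\det[S^\bulk(x_i,x_j)]$. Given $Q$, the Roman particles are determinantal with kernel $\mathcal K(x,y)\sqrt{w_R(x)w_R(y)}$, where $\mathcal K$ is the reproducing kernel of $Q\cP_n\subset L^2(w_R)$. We follow the $\beta=2$ method of \cite{LL}.

Let $\varphi=\varphi_R+\varphi_G$. A polynomial of degree less than $N$ and of norm 1 in $L^2(w_R)$ has $Y\le e^{CN}$, as one sees by expanding it in the Legendre polynomials of $[-\delta N,\delta N]$. Lemma \ref{l:loc}(ii) with large $A$ therefore gives $\mathcal K(z,\bar z)\le Ce^{2\varphi(z)}$ on $\Omega_\delta$, for every $Q$. By bounded convergence we may discard events of probability $o(1)$, and argue for an arbitrary sequence of the remaining $Q$.

Normalize $Q$ by the factor $N^{-m}$. We may assume three things.
\begin{itemize}
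\item The zeros of $Q$ converge to $\mu_G$ in the sense of the Appendix, so that $|Q|e^{-\varphi_G}\le(2+|z|/N)^{o(N)}$.
\item $Q$ has no zero in $[-2\delta N,2\delta N]$. Indeed the expected number of them is exponentially small, by (\ref{gram}), (\ref{wt}) and Lemma \ref{l:crude}.
\item $\mathcal K(z,\bar z)\le e^{2\varphi(z)+o(N)}$ for $|z|\le2\delta N$. Indeed, by Heine's formula $e^{-2\varphi(z)}\E\mathcal K(z,\bar z)$ is the second quantity in Lemma \ref{l:crude}. Apply Markov's inequality to an area integral, and then the submean inequality.
\end{itemize}
Lemma \ref{l:loc}(iii), applied to the vector of an orthonormal basis, shows that the weighted kernels have locally uniform subsequential limits $\mathcal K_\infty$, with $\mathcal K_\infty(\cdot,y)$ of spectrum in $[-a,a]$. For fixed $y$ they are bounded in $L^2(\R)$, and so also converge weakly there.

On $|z|<2\delta N$ write $\varphi_G=\re H$, with $H$ holomorphic and real on the real axis. On $|z|\le1.9\,\delta N$ the function $e^H/Q$ has modulus $e^{o(N)}$. So a Taylor polynomial $T$ of suitable degree $o(N)$ satisfies $QT=e^H(1+o(1))$ on $|z|\le\delta N$, and $|T|\le(2+|z|/N)^{o(N)}$ on $\C$. Take $p$ from Lemma \ref{l:test} for the potential $\varphi_R$. Then $QTp/(t-t_j)$ lies in $Q\cP_n$, and after multiplication by $\sqrt{w_R}$ it tends to $\cos\sigma t/(t-s_j)$, both pointwise and in $L^2(\R)$. Hence $\mathcal K_\infty$ reproduces these functions. As $j$ and $\sigma<a$ vary, they span a dense subspace of the $L^2$ functions with spectrum in $[-a,a]$. Thus $\mathcal K_\infty=S^\bulk$.

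\subsection{The circle}\label{s:circ}
On the circle we use the spaces $\cP_k$ of Section \ref{s:ex}. In the potentials, in $P$, $Q$ and $\Psi_\alpha$, in the prefactors of (\ref{heine}), in the test polynomials and in $\Lambda^x_\pm$, each microscopic difference $z-t$ becomes $2N\sin((z-t)/2N)$. For $|z-t|\le4N$ the logarithm of the modulus changes by a harmonic function which vanishes to second order at $z=t$ and has second derivatives $O(N^{-2})$. The local estimates and limits are therefore unchanged. Global bounds are needed only for $|\im z|\le3N$, where the factors $2+|z|/N$ are bounded.

Four details require comment. The factor 4 in (\ref{w2}) persists, because $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$. In the proof of Lemma \ref{l:test} the arcsine laws are replaced by the equilibrium measures of the arcs $[-r,r]$, and the circle is cut at the antipode of $0$. A test polynomial whose number of factors has the wrong parity is multiplied by $\cos(z/2N)$. The Taylor polynomial $T$ is taken in the local coordinate $\sin(z/N)$, with $\delta$ small. This completes the proof of Theorem \ref{main}.

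\section{Scope of the hypotheses}\label{s:scope}
Suppose that both supports contain a neighbourhood of $x_0$ on which $V_R'$ and $V_G'$ are H\"older continuous. The equalities in (\ref{EL}) then express each $\Phi_s$ there as a combination of the fields. By boundary regularity for harmonic functions both densities are continuous near $x_0$, so both species are present as soon as $\rho_R\rho_G>0$. For a common field more can be said.

\begin{cor}
Let $w_R=w_G=e^{-NV}$ on $\R$, with $V$ real analytic and $V(x)/\log|x|\to\infty$. Let $\sigma_t$ be the measure of mass $t$ which minimizes $\int V\,d\sigma-\iint\log|x-y|\,d\sigma\,d\sigma$, and let $\sigma_t'$ be its density. The conclusion of Theorem \ref{main} holds at all but finitely many points $x_0$ of $\supp\sigma_{2-\kappa}$, with $a=\pi\sigma_\kappa'(x_0)$ and $b=\pi\sigma_{2-\kappa}'(x_0)$.
\end{cor}

\begin{pf}
By \cite{BR} the supports of the $\sigma_t$ increase with $t$, and $\sigma_t$ is the integral over $r\in(0,t)$ of the unweighted equilibrium measure of $\supp\sigma_r$. So $\mu_R=\sigma_\kappa$ and $\mu_G=\frac12(\sigma_{2-\kappa}-\sigma_\kappa)$ are positive. They satisfy (\ref{EL}), and by convexity they form the minimizer. The equilibrium measure of a compact set dominates, on that set, the arcsine law of any interval containing it. Hence the density of $\mu_G$ is bounded below on $\supp\sigma_\kappa$.

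By \cite{DKM}, each $\sigma_t$ is supported on finitely many intervals, with a continuous density which has finitely many zeros there. Off the support its variational inequality is strict, apart from finitely many points. So, with finitely many exceptions, at each point of $\supp\sigma_{2-\kappa}$ the Greek species is present and the Roman species is present or absent.
\end{pf}

For the Gaussian field $V=x^2$ we have $\pi\sigma_t'(x)=\sqrt{(2t-x^2)_+}$, and so
\[
a=\sqrt{(2\kappa-x_0^2)_+},\qquad b=\sqrt{4-2\kappa-x_0^2}.
\]
The core $x_0^2<2\kappa$ carries the two-component process of \cite{FS}, with a continuously varying ratio of densities. The flanks $2\kappa<x_0^2<4-2\kappa$ carry the bulk process of the symplectic ensemble.

We have not treated the edges, or other points at which a species is neither present nor absent. In particular we do not know whether, for fields which are merely continuous, the limit holds at almost every point where both densities are positive.

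\appendix
\section{Appendix}
We use the original variables until the proof of Lemma \ref{l:test}.

The energy (\ref{energy}) is lower semicontinuous with compact level sets. It is strictly convex because the matrix of exponents is positive definite. So it has a unique minimizer. Each $\mu_s$ solves a scalar equilibrium problem, in the lower semicontinuous field created by $V_s$ and the other species. By \cite[Thm.~I.1.3]{ST} it has compact support, its inequality in (\ref{EL}) holds outside a polar set, and the reverse inequality holds on its support. An interval less a polar set is thin at no point of the interval, so (\ref{EL}) holds everywhere on $\Sigma$. On $\supp\mu_s$ a positive combination of the upper semicontinuous functions $\Phi_R,\Phi_G$ is thus continuous, and hence each of them is. By the continuity principle \cite[Thm.~II.3.5]{ST}, $\Phi_s$ is continuous on $\C$.

We say that measures $\nu_N$ on $\R$ converge to $\mu$ if they converge weakly and $\log(2+|t|)$ is uniformly integrable. If $\mu$ has compact support and continuous potential $\Phi$, this implies
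\begin{equation}\label{desc}
\int\log|z-t|\,d\nu_N(t)\le\Phi(z)+o(1)\log(2+|z|)\qquad\text{uniformly on }\C .
\end{equation}
On compact sets this is the principle of descent, and for large $z$ it follows from $|z-t|\le(1+|z|)(1+|t|)$. Truncating the logarithm shows also that the left side tends to $\Phi$ in $L^1$ of every bounded interval.

\medskip
\begin{pf}[Proof of Lemma \ref{l:crude}]
Consider the systems with $(n',m')=(n,m)+O(1)$ particles, and give each particle mass $1/N$. All three exponents in (\ref{pdf}) are positive, so the usual large deviation argument \cite[\S2.6.1]{AGZ} applies. Jensen's inequality against a product of trial measures gives $\log\tau_{n',m'}\ge-N^2\min\mathcal E-o(N^2)$. Suitable trial measures are obtained from $\mu_s$ by a slight contraction into the interior of $\Sigma$, a mollification, and a restriction to a set on which $h_s$ is bounded below. In the other direction, truncation of the logarithms bounds the integral over any weakly closed set of empirical measures by $\exp(-N^2\inf\mathcal E+o(N^2))$, the infimum being over that set. Hence the empirical measures leave a given neighbourhood of $(\mu_R,\mu_G)$ with probability at most $e^{-cN^2}$.

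Comparison with the partition function for the fields $V_s/2$ gives
\[
\E_{n',m'}\exp\Big(\frac N2\sum_jV_R(x_j)+\frac N2\sum_\alpha V_G(y_\alpha)\Big)\le e^{CN^2}.
\]
Consequently, outside events of probability at most $e^{-N^{3/2}}$, the empirical measures converge to $\mu_R,\mu_G$ in the above sense, uniformly over configurations. By Jensen's inequality the same bound shows that each fixed moment of $\prod(2+|x_j|)\prod(2+|y_\alpha|)$ is $e^{O(N)}$. Use (\ref{desc}) off the exceptional events, and the Cauchy--Schwarz inequality on them. For fixed $j,k\ge0$ we get
\begin{equation}\label{mom}
\E_{n',m'}|P(z)|^j|Q(z)|^k\le e^{N(j\Phi_R(z)+k\Phi_G(z))}(2+|z|)^{o(N)} .
\end{equation}

Next,
\[
(n'+1)\frac{\tau_{n'+1,m'}}{\tau_{n',m'}}=\E_{n',m'}\int P^2Q^2w_R,\qquad
(m'+1)\frac{\tau_{n',m'+1}}{\tau_{n',m'}}=\E_{n',m'}\int P^2Q^4w_G .
\]
Both are at most $e^{o(N)}$, by (\ref{mom}), (\ref{EL}) with $\ell_s=0$, and the growth of the fields. For a lower bound, choose a bounded set of positive length on which $h_s$ is bounded below and the inequality of species $s$ is within $\varepsilon$ of equality. Jensen's inequality on this set, together with the $L^1$ convergence of the potentials, gives the lower bound $e^{-\varepsilon N-o(N)}$. So all ratios of partition functions in (\ref{heine}) are $e^{o(N)}$.

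The lemma now follows from (\ref{heine}), (\ref{mom}) and the Cauchy--Schwarz inequality, since passing to microscopic variables multiplies the quantities concerned by fixed powers of $N$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{l:test}]
We discretize a potential by placing zeros at centres of mass, a device of Totik \cite{To}. Let $\varpi$ be the average over $r\in[d,2d]$ of the arcsine laws on $[-r,r]$. Its density $\varpi'$ is even, bounded and continuous at $0$. Its potential is $c_0+U$, where $c_0$ is a constant and $U$ is the average of the Green functions. Thus $U$ is continuous and nonnegative, $U(x+iy)\le C|y|$ for $|x|\le d$, and $U(z)\ge c\log(2+|z|)$ outside any neighbourhood of $[-d,d]$.

For small $\varepsilon>0$ the measure $\mu-\varepsilon\varpi$ is positive, with a density between positive constants on $[-2\delta,2\delta]$. Choose $\varepsilon$ so that $\sigma=\pi(\rho-\varepsilon\varpi'(0))$. Let $\nu(J)=N(\mu-\varepsilon\varpi)(J/N)$ and
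\[
\hat\varphi(z)=\varphi(z)-\varepsilon NU(z/N)=\varepsilon Nc_0+\int\log\Big|\frac{z-t}N\Big|\,d\nu(t).
\]
The measure $\nu$ has no atoms. Starting at $0$ and moving in both directions, cut the convex hull of its support into intervals $J_j$ of mass 1, leaving two end pieces of mass less than 1. Let $t_j$ be the centre of mass of $J_j$, and put
\[
p(z)=e^{\varepsilon Nc_0}\prod_j\frac{z-t_j}N .
\]
Its degree is at most $(\mu(\R)-\varepsilon)N$. The $J_j$ which meet $[-\frac74\delta N,\frac74\delta N]$ have bounded length, and their centres of mass stay a fixed distance from their ends.

We claim that for $|z|\le\frac32\delta N$,
\begin{equation}\label{disc}
\log|p(z)|-\hat\varphi(z)=\log\min\{1,\dist(z,\{t_j\})\}+O(1).
\end{equation}
The end pieces contribute $O(1)$. The boundedly many $J_j$ within distance 1 of $z$ contribute the first term on the right, up to $O(1)$. For any other $J_j$, the linear term of the Taylor expansion about $t_j$ integrates to zero, so
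\[
\Big|\log|z-t_j|-\int_{J_j}\log|z-t|\,d\nu(t)\Big|\le\frac{|J_j|^2}{\dist(z,J_j)^2}.
\]
These bounds have a bounded sum over the intervals which meet $[-\frac74\delta N,\frac74\delta N]$. The remaining intervals have distance at least $\delta N/4$ from $z$ and total length $O(N)$, so their sum is bounded too. This proves (\ref{disc}).

Since $\hat\varphi\le\varphi$ everywhere and $\hat\varphi\ge\varphi-C$ on $\Omega_d$, (a) follows. The points $t_j/N$, each with mass $1/N$, converge to $\mu-\varepsilon\varpi$. So (\ref{desc}) gives $|p|\le e^{\hat\varphi}(2+|z|/N)^{o(N)}$, and (b) follows from the lower bound on $U$.

On bounded intervals $\nu$ tends to $(\sigma/\pi)\,dt$, so $t_j\to s_j$. The proof of Lemma \ref{l:loc}(i), applied also to $\varpi$, gives $\hat\varphi(z)-\varphi(0)-\lambda\re z\to\sigma|\im z|$. By (\ref{disc}) we may multiply $p$ by a real constant, bounded above and below in modulus, so that $p(0)=e^{\varphi(0)}$. Every subsequential limit of $p(z)e^{-\varphi(0)-\lambda z}$ is then entire, is $O(e^{\sigma|\im z|})$, vanishes at all the $s_j$, and equals 1 at $0$. Its quotient by $\cos\sigma z$ is entire and bounded, and so equals 1. This proves (c).
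\end{pf}

\end{document}
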